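# Well-posedness of the 2D compressible ideal MHD equations in domains with obtuse corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local existence, uniqueness and continuous dependence are proved for the two-dimensional compressible ideal magnetohydrodynamic (MHD) equations in perfectly conducting curvilinear polygons whose angles are obtuse and different from $3\pi/4$. At such corners the magnetic field is generically not Lipschitz, so the theory known for small angles does not apply. The data may be large. We assume that the field is nondegenerate at the wall, that the entropy is constant on each field line near the wall, and that the flow is sub-Alfvénic at the corners. The equations are written in coordinates built from the Riemann map and the magnetic flux, where the magnetic tension makes the energy coercive. Normal derivatives are recovered by alternating a wave estimate on each field line with an elliptic estimate at each corner. For angles below $3\pi/4$ the corner problem is nonlocal, and the strength of the magnetic singularity obeys a conservation law.

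**Contents.** 1. Introduction. 2. Preliminaries. 3. Estimates for the linearized MHD equations. 4. Proof of Theorem 1.1. Appendix A: Model problems at a corner. Appendix B: Auxiliary results.

## 1. Introduction

We consider the compressible ideal MHD equations in a bounded, simply connected domain $\Omega\subset\mathbb R^2$ with finitely many corners $q_n$:

$$
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\rho(\partial_t+u\cdot\nabla)u+\nabla(p+\tfrac12|b|^2)-b\cdot\nabla b=0,\\
(\partial_t+u\cdot\nabla)b-b\cdot\nabla u+b\,\nabla\cdot u=0,\qquad \nabla\cdot b=0,\\
(\partial_t+u\cdot\nabla)S=0.
\end{cases}\tag{1.1}
$$

The unknown $z=(u,b,p,S)$ consists of the velocity, magnetic field, pressure and entropy. The density $\rho(p,S)$ is smooth on an open set $\mathcal V$, with $\rho>0$ and $c_s^{-2}=\partial_p\rho>0$. With $\nu$ the outward normal, the initial and boundary conditions are

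$$
z|_{t=0}=z_0,\qquad u\cdot\nu=b\cdot\nu=0\quad\text{on }\partial\Omega\setminus\{q_n\}.\tag{1.2}
$$

For smooth walls this problem was solved in anisotropic Sobolev spaces by Yanagisawa and Matsumura [20] and Secchi [17]. For walls with corners, Godin [3] treated the compressible Euler equations with small angles, and Fang, Xiang and Xiao [2] treated potential flow at a right angle. The closest work to ours is that of Guo and Wang [7]. They solved (1.1)–(1.2) in anisotropic spaces $H^m_*$, $m\ge8$, under an angle condition which requires every angle to be smaller than $\pi/4$.

Containers of polygonal cross-section are the motivation for the problem, but they are not covered by [7]. Every Euclidean polygon has an angle of at least $\pi/3$, and in a convex polygon with five or more vertices at most three angles fail to be obtuse.

An obtuse angle $\omega$ changes the nature of the problem. If the current $\nabla\times b$ is bounded, of one sign and not zero, Hopf's lemma forces $|b|$ to behave like the distance to the corner raised to the power $\pi/\omega-1\in(0,1)$. Thus $\nabla b$ is unbounded, and even the usual $L^2$ estimate for the linearized system is unavailable. For the incompressible Euler equations, Guo [6] has shown that smooth data in an obtuse wedge may have no solution in $H^s$, $s>2$. The uniqueness theorems of [1, 12] at obtuse corners rest on the transport of vorticity, which fails in MHD. We know of no earlier well-posedness result for (1.1) at an obtuse corner.

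Our aim is to prove such a result. We first describe the coordinates and the spaces.

**Notation 1.1.** (1) The boundary $\partial\Omega$ is a Jordan curve made of finitely many regular arcs, smooth up to their endpoints. They meet at the points $q_n$ with interior angles $\omega_n\in(\pi/2,\pi)$. Put $\kappa_n=1-\omega_n/\pi\in(0,\frac12)$.

(2) Let $\Phi_0$ map the unit disc conformally onto $\Omega$. For $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$ and $Y\ge0$ set
$$\Phi(x+iY)=\Phi_0(e^{i(x+iY)}),\qquad \mu(x,Y)=|\Phi'(x+iY)|^2,\qquad \Phi(x_n)=q_n .$$

(3) On a strip $\Sigma_{y_1}=\mathbb T\times(0,y_1]$ with variables $(x,y)$, let $r$ be the distance to the set $\{(x_n,0)\}$, and put
$$s=y/r,\qquad m=\mu(x,y),\qquad \varpi=r^{\varepsilon-1}s^{-1/2}.$$
Here $\varepsilon>0$ is any sufficiently small number with $1/\varepsilon\notin\mathbb N$; see (2.1).

**Definition 1.1.** Let $\sigma(x)=\prod_n\sin\frac{x-x_n}{2}$ and
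$$Z_0=\partial_t,\qquad Z_1=\sigma(x)\partial_x,\qquad Z_2=y\partial_y .$$
For a weight $g>0$, write $f\in\mathcal O(g)$ if $|Z^\alpha f|\le C_\alpha g$ for all $\alpha\in\mathbb N^3$. Define
$$\mathcal C=\{f\in\mathcal O(1):\ f_x,f_y\in\mathcal O(\varpi)\}.$$

If the number of corners is odd, $Z_1$ is defined only up to sign. This affects no norm, and its flow is then taken on the double cover of $\mathbb T$.

Write $b=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega$. We shall use $y=\psi$ as a coordinate near the wall. Since $b$ may be replaced by $-b$, we take $\psi>0$ there.

**Definition 1.2.** (1) Let $z\in C^\infty([0,T]\times\Omega)\cap C([0,T]\times\overline\Omega)$ solve (1.1)–(1.2), with $(p,S)\in\mathcal V$ up to the wall. Suppose that a neighborhood of the wall is foliated by the field lines
$$x\mapsto\Phi\big(x+iY(t,x,y)\big),\qquad 0\le y\le y_1,$$
on which $\psi=y$ and $S=S_0(y)$, with $S_0\in C^\infty([0,y_1])$. Let $h$ be the enthalpy, so that $\partial_ph=1/\rho$, and set
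$$v=(u\cdot\Phi_x,\ u\cdot\Phi_Y),\qquad V=v_1+Y_xv_2,\qquad H=h+\mu^{-1}\big(v_1V-\tfrac12|v|^2\big).$$
The solution is called *regular* if
$$H,\ V,\ Y_x,\ Y_y\in\mathcal C,\qquad mH_y\in\mathcal O(\varpi),\qquad Y|_{y=0}=0,\tag{1.3}$$
$$\inf Y_y>0,\qquad \lim_{q\to q_n}\frac{\rho|u|^2}{|b|^2}(t,q)<1\quad\text{for all }t,n.\tag{1.4}$$

(2) Data $z_0\in C^\infty(\Omega)\cap C(\overline\Omega)$ are *admissible* if they have this structure, satisfy (1.4), and each $\partial_t^k(H,V,Y)|_{t=0}$, $k\ge0$, satisfies (1.3). These derivatives are computed in the open domain from (1.1) and $\psi_t+u\cdot\nabla\psi=0$.

(3) Admissible data with common $y_1$ and $S_0$ *converge* if they converge in $C^\infty_{\rm loc}(\Omega)$ and each of these derivatives converges in the seminorms of (1.3).

Our main result is the following.

**Theorem 1.1.** *Assume that $\omega_n\in(\frac\pi2,\pi)\setminus\{\frac{3\pi}4\}$ for every $n$.*

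1. *For all admissible data, (1.1)–(1.2) has a regular solution on some interval $[0,T]$, $T>0$.*
2. *Two regular solutions on $[0,T]$ with the same data coincide.*
3. *Let $z$ be a regular solution on any interval $[0,T]$, and let admissible data $z_0^j$ converge to $z(0)$. For large $j$ the regular solution $z^j$ exists on $[0,T]$, and $z^j(t)\to z(t)$ for every $t\in[0,T]$.*

A basic example is the equilibrium with uniform current,
$$z_e=(0,\nabla^\perp\psi_e,\ p_0+\psi_e,\ S_0),\qquad -\Delta\psi_e=1,\quad \psi_e|_{\partial\Omega}=0,$$
where $p_0,S_0$ are constants with $(p_0+\psi_e,S_0)\in\mathcal V$ on $\overline\Omega$.

**Corollary 1.1.** *Under the same angle condition, $z_e$ is regular. Let $z_1=(u_1,b_1,p_1,S_1)\in C_c^\infty(\Omega)$ with $\nabla\cdot b_1=0$. Then $z_e+\delta z_1$ is admissible whenever its pressure and entropy lie in $\mathcal V$, and its lifespan tends to infinity as $\delta\to0$.*

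So the solutions persist long after the waves have reached the corners.

For a regular solution, $|b|\sim B_n(t)\,|q-q_n|^{\pi/\omega_n-1}$ as $q\to q_n$, with $B_n>0$. At the sharper corners this coefficient is tied to the density.

**Proposition 1.1.** *If $\omega_n<3\pi/4$, then $B_n(t)\,\rho(t,q_n)^{-\pi/(2\omega_n)}$ is constant in time for every regular solution.*

**Remark 1.1 (The data).** The conditions on $\partial_t^k(H,V,Y)$ are the compatibility conditions of the problem. A regular solution is admissible at each time. The first condition in (1.4) says that $b\neq0$ on the open sides and $B_n\ne0$. The second is imposed only at the corners; elsewhere the flow may be supersonic and super-Alfvénic.

**Remark 1.2 (The angles).** The theorem covers every regular polygon with at least five sides except the octagon. The value $3\pi/4$ separates two different corner problems, according to whether $\mu^2$ is integrable along the wall. At that value our iteration gains no power of $r$, and we leave the case open. We also do not treat super-Alfvénic corners, or domains with both obtuse and non-obtuse angles. In particular, the theorem does not contain that of [7].

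We now describe the proof. Fluid particles can reach an obtuse corner in finite time, so we follow the field lines and not the particles. The equations then form a second-order variational system whose energy is coercive under (1.4). This controls all derivatives $Z^\alpha$ in $L^2$. Pointwise bounds come from two further estimates. On each field line, the normal derivative of a velocity potential solves a one-dimensional wave equation for the slow mode. At each corner, the displacement of the field lines solves a Poisson equation. If $\omega_n<3\pi/4$, this equation is coupled at leading order to conservation of mass between field lines, and we invert the coupled problem by proving that its Mellin symbol has positive real part. Each round of the two estimates gains a power $\varepsilon$. A Nash–Moser iteration finishes the proof.

Several ingredients are known in other settings. The Riemann map is used for the Euler equations in [11, 12], and the pressure as a Lagrangian in [19]. Flux coordinates, the nonlocal equilibrium equation and the ellipticity of slow steady flows come from plasma physics [4, 8]. Combining conormal energy estimates with pointwise bounds goes back to Guès [5], and the Mellin method to Kondrat'ev [10]. The positivity in Lemma A.2 is in the spirit of [13].

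Section 2 reformulates the equations, Section 3 solves the linearized problem, and Section 4 proves the results above. The corner problems and auxiliary lemmas are in the appendices.

The following conventions are used below.

- On the strip, $\nabla=(\partial_x,\partial_y)$, and $\mu$ means $\mu(x,Y(t,x,y))$. Subscripts $t,x,y$ are total derivatives, while $\mu_Y$ is a partial derivative.
- Near a corner we take $x_n=0$, write $\kappa=\kappa_n$, and use polar coordinates $(r,\theta)$, so that $s=\sin\theta$.
- We write $a_-=\min(a,0)$. The letter $\chi$ denotes a cutoff equal to one near the origin.
- A function is *flat* if all its time derivatives vanish at $t=0$. It is then extended by zero to $t<0$.

## 2. Preliminaries

### 2.1. Properties of the conormal spaces

We require
$$\varepsilon<\min_n\big\{\kappa_n,\ 1-2\kappa_n,\ |2\kappa_n-\tfrac12|\big\},\tag{2.1}$$
and that Lemma A.2 hold for each $\kappa_n>\frac14$. By Lemma B.1, $m\approx r^{-2\kappa}$ near a corner. Hence
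$$m^{-1}\lesssim r^\varepsilon,\qquad m\lesssim r^{\varepsilon-1}\le\varpi.\tag{2.2}$$

The fields $Z_j$ commute, and their flows change our weights by bounded factors in bounded time. Therefore the norms $\sum_{|\alpha|\le k}\sup|Z^\alpha f|/g$ satisfy the usual interpolation, product and composition inequalities. In particular, $\mathcal C$ is an algebra that is stable under smooth functions.

**Lemma 2.1.** *Let $a,c\ne0$, let $\nabla f\in\mathcal O(r^{a-1}s^{c-1})$, and let $f\in\mathcal O(1)$ on the top of the strip. Then $f\in\mathcal O(r^{a_-}s^{c_-})$. Near each corner,*
$$f=f_0(t)+\mathcal O(r^as^{c_-}),\qquad\text{with } f_0=0\text{ if }a<0.$$

*Proof.* Integrate $\nabla Z^\alpha f$ vertically up to height $r$, and then horizontally to the line $x=0$. This contributes $O(r^as^{c_-})$. Continue along that line to the corner if $a>0$, and to the top if $a<0$. In the first case the corner value of $Z^\alpha f$ vanishes unless $Z^\alpha$ is a pure time derivative. Away from the corners, integrate vertically from the top. ∎

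Let $\mathcal C^\sharp$ be the space of functions which belong to $\mathcal C$ away from the corners and, near each corner, have the form
$$f_0(t,\theta)+\tilde f,\qquad f_0\in C^\infty([0,T]\times[0,\pi]),\quad \tilde f\in\mathcal C\cap\mathcal O(r^\varepsilon).$$
Its $k$-th norm includes the $C^{k+1}$ norms of the profiles $f_0$. It contains $\mathcal C$ by Lemma 2.1. Since $\tilde f\,\nabla f_0\in\mathcal O(\varpi)$, it satisfies the same product and composition inequalities. Put
$$d=s+y\varpi\lesssim s^{1/2}.$$

**Lemma 2.2.** *If $F\in\mathcal C^\sharp$, then $Z_2(mF)\in\mathcal O(md)$. At a corner with $\kappa>\frac14$,*
$$\int\chi(x)\,\partial_y(mF)\,dx=\gamma(t)y^{-2\kappa}+\mathcal O(y^{\varepsilon-2\kappa})$$
*for a smooth function $\gamma$.*

*Proof.* Near a corner, $\partial_y(mF)$ is a constant multiple of $\partial_y(r^{-2\kappa}f_0)$ plus $\mathcal O(m\varpi)$. This gives the first claim. The first term is homogeneous of degree $-1-2\kappa$, so its integral is $\gamma y^{-2\kappa}+\mathcal O(1)$. The integral of $m\varpi$ is $O(y^{\varepsilon-2\kappa})$ by (2.1). ∎

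### 2.2. The MHD equations in flux coordinates

Let $\mathcal P(h)$ be the pressure as a function of the enthalpy at entropy $S_0(y)$. We suppress its smooth dependence on $y$. Thus $\mathcal P'=\rho$ and $\mathcal P''=\rho/c_s^2$. Outside a neighborhood of the values that occur, extend $\mathcal P$ smoothly to all $h$ with $\mathcal P'>0$.

Given $U=(H,V,Y)$, define
$$N=\mu Y_t,\qquad v_1=\frac{V-Y_xN}{1+Y_x^2},\qquad v_2=N+Y_xv_1,$$
$$\Theta=\frac{N^2}2-\frac{(V-Y_xN)^2}{2(1+Y_x^2)},\qquad h=H+\frac\Theta\mu .$$
The identity $\mu Y_t=v_2-Y_xv_1$ says that $\psi$ is transported. It accounts for the equations of $b$ and $S$. Since $\Theta=\frac12|v|^2-v_1V$, these formulas invert those of Definition 1.2.

Put $\varsigma=1/\mu$, $W=(\varsigma,H,N,V,Y_x,Y_y)$ and $R=\mathcal P'(H)$. Consider the Lagrangian
$$\mathcal L=\mu Y_y\mathcal P(h)-\frac{1+Y_x^2}{2Y_y}=\mu Y_y\mathcal P(H)+K(W),\tag{2.3}$$
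where
$$K=Y_y\Theta\int_0^1\mathcal P'(H+\tau\varsigma\Theta)\,d\tau-\frac{1+Y_x^2}{2Y_y}.$$
The function $K$ is smooth up to $\varsigma=0$. With $\ell=\mu Y_yR+K_H$ and $M=-K_V$, set
$$
\begin{aligned}
\mathcal N_1(U)&=\ell_t+M_x,\\
\mathcal N_2(U)&=\mu\,\partial_tK_N+\partial_xK_{Y_x}+\partial_yK_{Y_y}+\mu\,\partial_y\mathcal P(H)-\varsigma_YK_\varsigma .
\end{aligned}\tag{2.4}
$$
Up to sign, these are the Euler–Lagrange expressions of $\mathcal L$ when $(-H,V)$ is the $(t,x)$-gradient of a potential.

**Lemma 2.3.** *Near the wall, (1.1) is equivalent to $V_t+H_x=0$ and $\mathcal N(U)=0$.*

*Proof.* We have $\Theta_V=-v_1$, $\Theta_N=v_2$, $\Theta_{Y_x}=v_1v_2$ and $Nv_2-\Theta=\frac12|v|^2$. Hence $\ell=\mu Y_y\rho$ and $M=Y_y\rho v_1$, so $\mathcal N_1=0$ is conservation of mass. With the material derivative $D_t=\partial_t+\mu^{-1}v_1\partial_x$, the first form of (2.3) gives
$$\mathcal N_2-v_2\mathcal N_1=\ell\Big(D_tv_2-\frac{\mu_Y|v|^2}{2\mu^2}\Big)+\mu p_y-\partial_x\frac{Y_x}{Y_y}+\partial_y\frac{1+Y_x^2}{2Y_y^2}.$$
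The last two terms equal $\mu\Delta\psi$, with the Laplacian of $\Omega$, and the Lorentz force is $-\Delta\psi\,\nabla\psi$. So this is $\mu Y_y$ times the momentum equation contracted with $\Phi_Y$. Similarly,
$$V_t+H_x=D_tv_1+Y_xD_tv_2-\frac{\mu_x|v|^2}{2\mu^2}+\frac{p_x}\rho$$
is $\rho^{-1}$ times the momentum equation contracted with the tangent to the field line. ∎

Suppose that $U$ satisfies (1.3) and $\inf Y_y>0$. Then $Y/y=\int_0^1Y_y(t,x,\tau y)\,d\tau\in\mathcal C$, because $\varpi(x,\tau y)\le\tau^{\varepsilon-1}\varpi(x,y)$. By Lemma B.1, $\mu/m\in\mathcal C^\sharp$. More precisely, with $\beta(t)$ the value of $Y_y$ at a corner,
$$\mu=\mu_n(0)\,(x^2+\beta^2y^2)^{-\kappa}(1+\tilde\mu),\qquad\tilde\mu\in\mathcal C\cap\mathcal O(r^\varepsilon).\tag{2.5}$$
Also $\nabla N\in\mathcal O(m)$ and $\nabla\varsigma\in\mathcal O(1/(mr))$, so $W\in\mathcal C$ by (2.2). Therefore $\mathcal N(U)$ has the form
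$$f=(mF_0+\partial_xF_1,\ F_2),\qquad F=(F_0,F_1,F_2)\in\mathcal C^\sharp\times\mathcal C\times\mathcal O(\varpi),\tag{2.6}$$
with $F=(\ell_t/m,M,\mathcal N_2)$.

Write $|F|_k$ and $\|U\|_k$ for the norms in (2.6) and (1.3) with $k$ derivatives $Z$. The product and composition inequalities give $|F|_k\le C_k(1+\|U\|_{k+3})$ when $\|U\|_3$ and $1/Y_y$ are bounded. They give the corresponding bounds for the first two differentials of $U\mapsto F$.

### 2.3. Formulation of the linearized problem

For $w=(\phi,\eta)$ write $U+w=(H-\phi_t,\ V+\phi_x,\ Y+\eta)$. This preserves $V_t+H_x$. Let $\mathcal X$ be the space of flat pairs $w$ on $[0,T]\times\Sigma_{y_0}$ with $\eta|_{y=0}=0$ and with finite norms $\|w\|_k=\sum_{|\alpha|\le k}\|Z^\alpha w\|_0$, where
$$\|w\|_0=\sup\big(|\phi|+|\phi_x|+|\nabla\eta|\big)+\sup\varpi^{-1}\big(m|\phi_y|+|\nabla\phi_x|+|\nabla^2\eta|\big).$$

A dot denotes a first variation. Thus
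$$\dot W=(\dot\varsigma,\dot H,\dot N,\dot V,\eta_x,\eta_y)=\big(\varsigma_Y\eta,\,-\phi_t,\,(\mu\eta)_t,\,\phi_x,\,\eta_x,\,\eta_y\big),\qquad \dot K_i=\sum_jK_{ij}\dot W_j .$$
With $R'=\mathcal P''(H)$, the equation $\mathcal N'(U)w=f$ reads
$$\dot\ell_t+\dot M_x=mF_0+\partial_xF_1,\qquad \dot\ell=R(\mu\eta)_y+\mu Y_yR'\dot H+\dot K_H,\quad \dot M=-\dot K_V,\tag{2.7}$$
$$\mu\,\partial_t\dot K_N+\partial_x\dot K_{Y_x}+\partial_y\dot K_{Y_y}+\mu\,\partial_y(R\dot H)-\varsigma_Y\dot K_\varsigma+c_0\eta=F_2 .\tag{2.8}$$
Here $c_0=\mu_Y(\partial_tK_N+\partial_y\mathcal P(H))-\varsigma_{YY}K_\varsigma\in\mathcal O(\varpi/r)$. This system comes from the quadratic Lagrangian
$$\mathcal Q=2R(\mu\eta)_y\dot H+\mu Y_yR'\dot H^2+K''(\dot W,\dot W)-c_0\eta^2.\tag{2.9}$$

For a function $\vartheta(t,x)$, let $\mathcal Q_\vartheta(\dot V,\eta_x,\eta_y)$ be the Hessian of $\mathcal L$ in $(H,N,V,Y_x,Y_y)$, at fixed $\mu$, evaluated with $\dot H=\vartheta\dot V$ and $\dot N=-\mu\vartheta\eta_x$.

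**Lemma 2.4.** *Assume (1.3) and (1.4). There are $y_0>0$ and a smooth $\vartheta(t,x)$, vanishing where $|x-x_n|\le4y_0$ for some $n$, such that*
$$\mathcal Q_\vartheta\ \text{is uniformly negative definite on }[0,T]\times\Sigma_{2y_0}.\tag{2.10}$$

*Proof.* On the wall $Y_x=N=0$. With $\tilde V=V-\mu\vartheta$, differentiation of (2.3) gives there
$$-\mathcal Q_\vartheta=\rho Y_y\Big(1-\frac{\tilde V^2}{\mu c_s^2}\Big)\dot V^2+2\rho\tilde V\dot V\eta_y+\frac{\eta_y^2}{Y_y^3}+\frac{1-\rho\tilde V^2Y_y^2}{Y_y}\,\eta_x^2 .$$
This is positive definite exactly when $\tilde V^2\big(\rho Y_y^2+\frac1{\mu c_s^2}\big)<1$. At a corner, $1/\mu=0$ and $\rho V^2Y_y^2=\lim\rho|u|^2/|b|^2<1$. Choose $\vartheta$ so that $\tilde V=V\sum_n\chi(x-x_n)$ on the wall, with $0\le\chi\le1$ of small support. The coefficients of $\mathcal Q_\vartheta$ are continuous on the closed strip, so (2.10) holds for small $y_0$. ∎

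## 3. Estimates for the linearized MHD equations

**Theorem 3.1.** *There is an integer $l_0$ with the following property. Let $U$ satisfy (1.3), $\inf Y_y>0$ and (2.10) on $\Sigma_{2y_0}$, with $\vartheta$ as in Lemma 2.4. Let $f$ be flat and of the form (2.6) there. Then $\mathcal N'(U)w=f$ has a solution $w\in\mathcal X$ such that, for every representation $F$ of $f$,*
$$\|w\|_k\le C_k\big(|F|_{k+l_0}+\|U\|_{k+l_0}|F|_{l_0}\big),\qquad k\ge0.\tag{3.1}$$
*The constants depend on $U$ only through $\|U\|_{l_0}$ and the lower bounds in the hypotheses.*

*For $k=0$, the estimate also holds for every solution in $\mathcal X$ whose extension by zero solves the equation on $\Sigma_{2y_0}$ and has the same regularity there. For such solutions it holds on each interval $[0,\tau]\subset[0,T]$, with a constant independent of $\tau$.*

We call a bound by the right side of (3.1), with some loss $l_0$ independent of $k$, *tame*. In this section, every assertion $\mathcal O(\cdot)$ about a quantity linear in $(w,F)$ includes tame bounds. Such bounds survive multiplication by coefficients, integration, and the loss of a fixed number of derivatives. They need separate verification only in the two energy estimates.

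### 3.1. Estimates of tangential derivatives

**Proposition 3.1.** *The system (2.7)–(2.8) has a flat solution for which all $Z^\alpha(\dot W,\eta/y)$ satisfy tame bounds in $L^\infty(0,T;L^2(\Sigma_{3y_0/2}))$.*

*Proof.* **Step 1. A change of unknown.** The first term of (2.9) is too singular to be controlled by the energy, so we give it a constant coefficient. Put $\zeta=R\mu\eta$, regard $w$ as $(\phi,\zeta)$, and let
$$Dw=(D'w,D''w),\qquad D'w=(m^{1/2}\phi_t,\ \zeta_t),\qquad D''w=\Big(\phi_x,\ \frac{\nabla\zeta}m,\ \frac\zeta{my}\Big).$$
Both $\dot W$ and $\eta/y$ are combinations of $Dw$ with coefficients in $\mathcal O(1)$. Moreover $R(\mu\eta)_y=\zeta_y-\zeta R_y/R$ and $myR_y\in\mathcal O(1)$. Hence
$$\mathcal Q=-2\zeta_y\phi_t+\mathbf ADw\cdot Dw,\qquad \mathbf A=\mathbf A^t\in\mathcal O(1).$$
The weak form of the system, with test functions $\tilde w$, is
$$\int\big(-\zeta_y\tilde\phi_t-\tilde\zeta_y\phi_t+\mathbf ADw\cdot D\tilde w\big)=\int\mathbf F\cdot D\tilde w .\tag{3.2}$$
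The entries of $\mathbf F$ are $\mathcal O(1)$ multiples of $m^{1/2}\int_0^tF_0$, $F_1$ and $yF_2$. They lie in $L^2$ with all their derivatives $Z^\alpha$.

Change the variable $x$ along the flow of $\vartheta$, so that $\partial_t+\vartheta\partial_x$ becomes $\partial_t$. This change is the identity near each $x_n$. It preserves the form (3.2), since the new terms are supported where $m\approx1$ and can be put into $\mathbf A$.

**Step 2. The energy.** Let $\mathbf A',\mathbf A''$ be the diagonal blocks of $\mathbf A$, and set
$$E=\int\big(\mathbf A'D'w\cdot D'w-\mathbf A''D''w\cdot D''w\big)\,dx\,dy .$$
Up to the Jacobian of the change of variable, the first form is the Hessian of $\mathcal L$ in $(H,N)$ at $(\dot H,\dot N)=(-\phi_t,\zeta_t/R)$. It equals
$$\mu Y_y\mathcal P''(h)\Big(\dot H+\frac{v_2\dot N}\mu\Big)^2+\frac{\rho Y_y}{1+Y_x^2}\dot N^2\gtrsim|D'w|^2 .$$
The form $\mathbf A''D''w\cdot D''w$ is $\mathcal Q_\vartheta$ plus terms containing $\eta$ without derivatives. By (2.2) these are at most
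$$Cy^\varepsilon|\eta/y|\big(|\eta/y|+|\nabla\eta|+|\phi_x|\big).$$
So (2.10) and Hardy's inequality give $\|Dw\|_{L^2}^2\lesssim E+C\|\zeta\|_{L^2}^2$. Also $\|\zeta(t)\|_{L^2}\le\int_0^t\|Dw\|_{L^2}$.

Multiply the equations by $w_t$, assuming $\zeta=0$ on the boundary. The first two terms of (3.2) cancel, and the off-diagonal blocks contribute only through $\mathbf A_t$. Integrating the spatial source terms by parts in time and using Gronwall's inequality, we get
$$\|Dw(t)\|_{L^2}\lesssim\|\mathbf F(0)\|_{L^2}+\int_0^t\|\mathbf F_t\|_{L^2}.\tag{3.3}$$

**Step 3. Higher derivatives.** Let $\mathcal Z_jw=Z_jw$ for $j=0,2$, and $\mathcal Z_1w=(Z_1\phi,\partial_x(\sigma\zeta))$. These operators are skew with respect to the constant-coefficient part of (3.2). For instance,
$$\partial_x(\sigma\zeta_y)\,\tilde\phi_t+\zeta_y\,\sigma\partial_x\tilde\phi_t=\partial_x(\sigma\zeta_y\tilde\phi_t).$$
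Furthermore, $D\mathcal Z_jw=Z_jDw+\mathcal O(1)Dw$, with coefficients independent of $U$. So for $|\alpha|=k$, $\mathcal Z^\alpha w$ solves (3.2) with a source made of derivatives of $\mathbf F$ and terms
$$Z^{\alpha'}\mathbf A\;Z^{\alpha''}Dw,\qquad |\alpha'|+|\alpha''|\le k,\quad|\alpha''|<k .$$
Let $E_k(t)=\sum_{|\alpha|\le k}\sup_{t'\le t}\|Z^\alpha Dw(t')\|_{L^2}$, and let $|\mathbf A|_i$ denote the norms of $\mathcal O(1)$. By (3.3),
$$E_k(t)\lesssim\sum_{|\alpha|\le k+1}\|Z^\alpha\mathbf F\|_{L^\infty L^2}+\int_0^t\sum_{i=1}^{k+1}|\mathbf A|_i\,E_{k+1-i}.$$
By interpolation, the integrand is at most $C(|\mathbf A|_1E_k+|\mathbf A|_{k+1}E_0)$. Gronwall's inequality gives a tame bound.

**Step 4. Existence.** Work first on $\delta<y<2y_0$, with $\zeta=0$ on both boundaries and with $Z_2$ replaced by $(y-\delta)(2y_0-y)\partial_y$. All weights are bounded there. The estimates above are uniform in $\delta$.

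Galerkin's method in the space $\{\phi,\phi_x\in L^2,\ \zeta\in H^1_0\}$, with Steps 2 and 3 for time derivatives, gives a flat solution that is smooth in $t$ with values in this space. Every such solution satisfies (3.3), so it is unique and depends only on $f$. The groups generated by $\mathcal Z_1,\mathcal Z_2$ preserve the space. Applying (3.3) to difference quotients along them justifies Step 3 in full. Finally, take a weak limit as $\delta\to0$. ∎

For the solutions in the last part of Theorem 3.1, Steps 2 and 3 apply directly. Indeed $Dw\in\mathcal O(m^{1/2})$, $\zeta_y\phi_t\in\mathcal O(m)$ is integrable, and $\zeta\in\mathcal O(my)$ vanishes at the wall.

### 3.2. Estimates of normal derivatives

Let $\mathsf P(a,c)$ be the assertion that, on $\Sigma_{y_0}$,
$$\dot W,\ \eta/y\in\mathcal O(r^{a_-}s^{c_-}),\qquad \nabla\dot W,\ m\nabla\dot H\in\mathcal O(r^{a-1}s^{c-1}).$$
We want $\mathsf P(\varepsilon,\frac12)$. Let $\Sigma''$ be the union of the sectors $|x-x_n|<y$, and let $\Sigma'$ be its complement. On $\Sigma'$, $r\partial_x$ is an $\mathcal O(1)$ multiple of $Z_1$.

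From the definition of $\dot W$, the identity $\dot H_x=-\dot V_t$ and (2.2), we have
$$\dot W,\ \eta/y\in\mathcal O(g)\quad\Longrightarrow\quad\nabla\dot\varsigma,\ \nabla\dot N,\ m\dot H_x\in\mathcal O(r^{\varepsilon-1}g).\tag{3.4}$$

**Lemma 3.1.** $\mathsf P(-1,-\frac12)$ *holds.*

*Proof.* On $\Sigma'$, Proposition 3.1 and Sobolev's inequality on boxes of size $r\times y$ give $\dot W,\eta/y\in\mathcal O((ry)^{-1/2})$. The same bound follows for $y\nabla\dot W$, and then for $mZ_2\dot H$ by (2.8).

On each line $y=\mathrm{const}$, the functions $Z^\alpha(\dot W,\eta/y)$ have $L^2$ norm $O(y^{-1/2})$. So they have $L^1$ norm $O(1)$ on the section of $\Sigma''$. Integrating $\partial_xZ_2\dot H=-Z_2\dot V_t$ from the edge of $\Sigma''$ gives $mZ_2\dot H\in\mathcal O(1/y)$ there.

On $\Sigma''$ we have $\vartheta=0$, so the Hessian of $K$ in $(V,Y_x)$ is invertible by (2.10). Hence (2.7)–(2.8) can be solved for $\dot V_x$ and $\eta_{xx}$. Together with $\partial_x\eta_y=\partial_y\eta_x$ and the identities behind (3.4), this shows that $Z^\alpha\partial_x\dot W$ has $L^1$ norm $O(1/y)$ on the section. Thus $\dot W,\eta/y\in\mathcal O(1/y)$ on $\Sigma''$. The same equations now give $\nabla\dot W\in\mathcal O(y^{-2})$. ∎

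From now on, when $a,c\neq0$ and $c>-1$, it suffices to prove the gradient bounds in $\mathsf P(a,c)$. The bound for $\dot W$ follows from Lemma 2.1. The bound for $\eta/y$ follows by integrating $\nabla\eta$ vertically from the wall in $\Sigma'$, and then horizontally in $\Sigma''$.

**Lemma 3.2 (Estimate at the corners).** *Let $-\frac12\le c\le\frac12$, $c\ne0$, and $a=c-\frac12+\varepsilon\ne0$. Then $\mathsf P(c-\frac12,c)$ implies $\mathsf P(a,c)$.*

*Proof.* Only a fixed neighborhood of each corner matters. Put
$$g_0=r^{-1/2}y^{c-1},\qquad g_1=r^\varepsilon g_0=r^{a-1}s^{c-1}.$$
We know $\nabla\dot W,m\nabla\dot H\in\mathcal O(g_0)$, and we must replace $g_0$ by $g_1$. Since $c\le\frac12$, (2.2) and (3.4) give
$$\varpi,\quad\varpi\dot W,\quad\varpi\eta/y,\quad\nabla\dot\varsigma,\quad\nabla\dot N,\quad\nabla\dot H,\quad m\dot H_x\ \in\mathcal O(g_1).\tag{3.5}$$

**Step 1. Transport along field lines.** By (2.7), $\dot M_x\in\mathcal O(g_1)$. Also
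$$\partial_x\partial_y(\dot M-F_1)=-\partial_t\dot\ell_y+\partial_y(mF_0)\in\mathcal O(mg_0)\subset\mathcal O(r^{\varepsilon-3/2}y^{c-1}).$$
Integrating in $x$ toward the corner from a fixed distance gives $\dot M_y\in\mathcal O(g_1)$.

Next let $J(t,y)=\dot H_y(t,0,y)$. Integrating $\partial_x\dot H_y=-\partial_t\dot V_y$ from $x=0$ gives
$$\dot H_y=J+\mathcal O(rg_0),\qquad\text{hence}\qquad m\dot H_y=mJ+\mathcal O(g_1).\tag{3.6}$$

**Step 2. The Poisson equation.** Let $\rho,V,\beta$ now denote the corner values of $R,V,Y_y$. At the corner $\varsigma=N=Y_x=0$, and $K''$ differs from its corner value by $\mathcal O(r^\varepsilon)$. By (3.5), modulo functions with gradient in $\mathcal O(g_1)$,
$$\dot M\equiv\rho\beta\dot V+\rho V\eta_y,\qquad \dot K_{Y_y}\equiv-\rho V\dot V-\frac{\eta_y}{\beta^3},\qquad\dot K_{Y_x}\equiv-\frac{1-\rho V^2\beta^2}\beta\,\eta_x .$$
Step 1 says that $\dot M\equiv0$, so
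$$\dot V\equiv-V\eta_y/\beta.\tag{3.7}$$
Substituting in (2.8), and using (2.5), (3.5) and (3.6), we obtain
$$\frac{1-\rho V^2\beta^2}\beta\Big(\eta_{xx}+\frac{\eta_{yy}}{\beta^2}\Big)=\rho\,\mu_n(0)\,(x^2+\beta^2y^2)^{-\kappa}J+\mathcal O(g_1).\tag{3.8}$$
The factor on the left is positive by (2.10).

It suffices to prove
$$mJ\in\mathcal O(g_1).\tag{3.9}$$
Indeed, the substitution $y\mapsto\beta(t)y$ preserves the classes $\mathcal O$ and tame bounds. Lemma A.1, applied to a cutoff of $\eta$, then gives $\nabla^2\eta\in\mathcal O(g_1)$. The other components are covered by (3.5)–(3.7).

**Step 3. The case $\kappa<\frac14$.** Evaluating (3.6) at a fixed $x\ne0$ gives $J\in\mathcal O(y^{c-1})$. By (2.1), $m\lesssim r^{\varepsilon-1/2}$. This proves (3.9).

**Step 4. The case $\kappa>\frac14$.** Evaluating the hypothesis at $x=0$ gives $J\in\mathcal O(y^{a-\varepsilon-1+2\kappa})$. Differentiate (2.7) in $y$ and integrate against $\chi(x)$:
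$$\partial_t\int\chi\,\dot\ell_y\,dx=\int\chi'\,\partial_y(\dot M-F_1)\,dx+\int\chi\,\partial_y(mF_0)\,dx .$$
The first integral on the right is $\mathcal O(y^{c-1})\subset\mathcal O(y^{a-2\kappa})$, by (2.1). The second is described by Lemma 2.2.

By (3.5) and Lemma 2.1, $\dot H=\dot H_0(t)+\mathcal O(r^as^{c_-})$. With (2.5) this gives
$$\dot\ell_y=\rho\,\mu_n(0)\,\partial_y^2\big((x^2+\beta^2y^2)^{-\kappa}\eta\big)+\dot H_0\,\partial_y(\mu Y_yR')+\mathcal O(mg_1).$$
Lemma 2.2 applies to the middle term, and $\int\chi\,mg_1\,dx\lesssim y^{a-2\kappa}$. Integrating in time, we find
$$\int\partial_y^2\big((x^2+\beta^2y^2)^{-\kappa}\chi(x)\eta\big)\,dx=\gamma(t)y^{-2\kappa}+\mathcal O(y^{a-2\kappa}).\tag{3.10}$$

Rescale $y$, cut off $\eta$ and $J$, and multiply $J$ by a nonzero function of time. Then (3.8) and (3.10) become the hypotheses of Proposition A.1. Hence $J\in\mathcal O(y^{a-1+2\kappa})$. Since $a+2\kappa\ge c$, this gives (3.9). ∎

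**Lemma 3.3 (Estimate on the field lines).** *Let $a,c$ be as in Lemma 3.2, with $c<\frac12$, and put $c'=\min(c+\varepsilon,\frac12)$. If $c'\neq0$, then $\mathsf P(a,c)$ implies $\mathsf P(c'-\frac12,c')$.*

*Proof.* Note that $c'-\frac12=a_-$, so the gradient bounds already hold on $\Sigma''$. Let $g=r^{a_-}s^{c_-}$. We have $r\partial_x\dot W\in\mathcal O(g)$ on $\Sigma'$ by conormal regularity, and on $\Sigma''$ by hypothesis. Likewise $r\partial_xW\in\mathcal O(1)$. With (3.4),
$$y\partial_x\dot W,\quad Z_2\dot\varsigma,\quad Z_2\dot N,\quad Z_2\eta_x\ \in\mathcal O(sg),\qquad Z_2W\in\mathcal O(d).\tag{3.11}$$

Put $\varphi=Z_2\phi$ and $e=Z_2\eta_y$. Consider $Z_2\dot\ell$, $Z_2\dot M$, and $y$ times (2.8). The terms in which $Z_2$ falls on $\dot H$, $\dot V$ or $\eta_y$ are given by the Hessian of $\mathcal L$ in $(H,V,Y_y)$. The rest are controlled by (3.11), (2.2) and $mZ_2R\in\mathcal O(d)$. Thus
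$$
\begin{aligned}
&Z_2\dot\ell=\ell'+\mathcal O(mdg),\qquad \ell'=\mu\rho\,e-\mu Y_y\mathcal P''(h)D_t\varphi,\\
&Z_2\dot M=\mu^{-1}v_1\ell'+A_1\varphi_x+\mathcal O(dg),\qquad A_1=\frac{\rho Y_y}{1+Y_x^2},\\
&\mu\rho\,D_t\varphi+(1+Y_x^2)Y_y^{-3}e\in\mathcal O(dg).
\end{aligned}\tag{3.12}
$$
Apply $Z_2$ to (2.7) and eliminate $e$. This gives the slow wave equation
$$\partial_t(A_0D_t\varphi)+\partial_x\big(\mu^{-1}v_1A_0D_t\varphi-A_1\varphi_x\big)=\partial_t(mG_0)+\partial_xG_1,\tag{3.13}$$
where $G_0,G_1\in\mathcal O(dg)$ and
$$A_0=\mu Y_y\mathcal P''(h)+\frac{\mu^2\rho^2Y_y^3}{1+Y_x^2}\approx m^2.$$

We claim that $\|dg\|_{L^2_x}\lesssim y^{c'}$. If $a>0$, then $g=1$ and $\|d\|_{L_x^2}\lesssim y^{1/2}$. If $a<0$, then $dg\lesssim r^{a-1/2-c_-}y^{1/2+c_-}$. The exponent of $r$ is less than $-\frac12$, so the norm is $O(y^{a+1/2})=O(y^{c'})$.

The Lagrangian of (3.13) is $A_0(D_t\varphi)^2-A_1\varphi_x^2$. It is a quadratic form in $(m\varphi_t,\varphi_x)$ with coefficients in $\mathcal O(1)$. When $\varphi_t=-\vartheta\varphi_x$, it equals $\max_e\mathcal Q_\vartheta(\varphi_x,0,e)$, which is negative definite by (2.10).

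So Steps 2 and 3 of Proposition 3.1 apply on each line $y=\mathrm{const}$, with $Dw$ replaced by $(m\varphi_t,\varphi_x)$ and with constants independent of $y$. For each $y>0$ these functions and their derivatives $Z^\alpha$ are Lipschitz in $(t,x)$, which justifies the computation. We get
$$\sup_{t,y}\ y^{-c'}\|Z^\alpha(m\varphi_t,\varphi_x)\|_{L^2_x}<\infty .$$
Repeating the interpolation of Step 3 with these norms in place of $E_k$ shows that the bounds are tame. By (3.12), they hold for $e$ as well.

On $\Sigma'$, Sobolev's inequality on intervals of length $r$ now gives
$$mZ_2\dot H,\quad Z_2\dot V,\quad Z_2\eta_y\ \in\mathcal O(r^{-1/2}y^{c'}).$$
The other derivatives obey the same bound by (3.4) and (3.11), because $1+c_-\ge c'$. If $c'=\frac12$, the bounds $\dot W,\eta/y\in\mathcal O(1)$ are part of the hypothesis. ∎

**Proof of Theorem 3.1.** Start from Lemma 3.1, and apply Lemmas 3.2 and 3.3 alternately. The values $a=0$ in Lemma 3.2 and $c=0$ never occur, because $1/\varepsilon\notin\mathbb N$. After finitely many rounds we reach $\mathsf P(0,\frac12)$. One more use of Lemma 3.2 gives $\mathsf P(\varepsilon,\frac12)$. Since $\phi=-\int_0^t\dot H$, this is (3.1).

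For the last assertion, note that every step uses only earlier times and supremum norms in $t$. At a fixed order, Leibniz's rule replaces interpolation. So the constant does not depend on $\tau$. ∎

## 4. Proof of Theorem 1.1

**Step 1. Solution near the wall.** Let $z_0$ be admissible. Apply Borel's lemma in the Fréchet space of pairs $(H,Y)$ satisfying (1.3) and $H_x\in\mathcal C$. It gives $(H^a,Y^a)$ with the prescribed time derivatives at $t=0$. Put $V^a=V|_{t=0}-\int_0^tH^a_x$.

On a short interval $[0,T_0]$, $U^a=(H^a,V^a,Y^a)$ satisfies (1.3) and (1.4), and $\mathcal N(U^a)$ is flat. Fix $y_0$ and $\vartheta$ by Lemma 2.4. For small $\tau>0$ and $w\in\mathcal X$, set
$$\Psi(w)=\mathcal N(U^a+w)-\mathcal N(U^a)+\chi(t/\tau)\mathcal N(U^a).$$
Measure it in the norm $|f|=\inf|F|_{l_0}$, the infimum being over all representations (2.6).

Take a representation of $\mathcal N(U^a)$. Its Taylor polynomials in $t$ represent zero, so we may subtract one of any order. It follows that, for every $k$, $\chi(t/\tau)\mathcal N(U^a)$ has a representation with $|F|_k=O(\tau)$. In particular $|\Psi(0)|\to0$ as $\tau\to0$.

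Let $l=l_0+5$, and let $\|w\|_l$ be small. Extend $w$ and $\Psi(w)$ across $y=y_0$ by Seeley's operator in $y$ [18], using only values with $y\ge y_0/2$. This operator is bounded in all our norms and commutes with $\partial_t$ and $\partial_x$. Then $U^a+w$ satisfies the hypotheses of Theorem 3.1. That theorem and the bounds after (2.6) verify the hypotheses of Lemma B.2, uniformly in $\tau$.

So $\Psi(w)=0$ has a solution if $\tau$ is small. On an interval $[0,T]$ where $\chi(t/\tau)=1$, the triple $U=U^a+w$ satisfies $\mathcal N(U)=0$, $V_t+H_x=0$, (1.3) and (1.4).

It is smooth for $y>0$. This is clear off the lines $x=x_n$. Near those lines, all derivatives in $t$ and $y$ are locally bounded. As in Lemma 3.1, the equations express $W_x$ as a smooth function of $x,y,Y,W,W_t,W_y$, and induction gives the remaining derivatives. By Lemma 2.3 we have solved (1.1)–(1.2) near the wall.

**Step 2. Gluing with the interior.** Choose $Y_1>0$ with $5Y_1\le\inf Y(t,x,y_0)$. Restrict $z_0$ to the complement in $\Omega$ of $\Phi(\{Y<Y_1\})$. Extend it to smooth data on $\mathbb R^2$, constant near infinity and with $\nabla\cdot b=0$.

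The MHD system is symmetrizable hyperbolic. It therefore has a smooth local solution with these data, depending continuously on them [9]. By finite speed of propagation, this solution agrees with that of Step 1 on $\Phi(\{2Y_1\le Y\le3Y_1\})$ for a short time. Together they define a regular solution. This proves assertion 1.

**Step 3. Uniqueness.** Let $z_1,z_2$ be regular solutions with the same data, and let $U_1,U_2$ be their representations near the wall. Choose $y_0$ small enough for both.

The characteristic speeds are bounded and the solutions are smooth in $\Omega$. So they agree at distance greater than $Ct$ from the wall. Hence $U_2=U_1+w$, where $w$ is flat and vanishes for $y\ge y_0/2$ and $t\le\tau$, if $\tau$ is small. By Taylor's formula,
$$\mathcal N'(U_1)w=-\int_0^1(1-\lambda)\,\mathcal N''(U_1+\lambda w)(w,w)\,d\lambda .$$
The last part of Theorem 3.1 and interpolation give, on $[0,\tau]$,
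$$\|w\|_0\le C\|w\|_l^2\le C\|w\|_0\|w\|_{2l},$$
with $C$ independent of $\tau$. Since $w$ is flat, $\|w\|_{2l}=O(\tau)$. Thus $w=0$ for small $\tau$. The argument can be restarted at any time at which the solutions agree, which proves assertion 2.

**Step 4. Continuous dependence.** Let $U$ represent $z$, and fix $y_0,\vartheta,Y_1$ for the whole interval $[0,T]$, with $2y_0<y_1$. The map from a smooth Fréchet-valued function to its Taylor series is continuous and onto. By the open mapping theorem, the approximate solutions $U^{a,j}$ for $z_0^j$ can be chosen to converge to $U$ in every norm.

Apply Lemma B.2 to $\Psi_j(w)=\mathcal N(U^{a,j}+w)$. The constants are uniform in $j$, and
$$|\Psi_j(0)|=|\mathcal N(U^{a,j})-\mathcal N(U)|\to0 .$$
We obtain solutions near the wall that converge to $U$ in every norm. By the end of Step 1, they also converge in $C^\infty_{\rm loc}$.

Step 2 gives convergent regular solutions on an interval $[0,\tau_0]$. The number $\tau_0$ depends only on $Y_1$ and on interior bounds for $z$, so it is uniform over all starting times in $[0,T]$. At time $\tau_0$ the data converge again on the original strip. Indeed $S=S_0(\psi)$ is transported, and away from the wall the field lines converge smoothly. Finitely many repetitions prove assertion 3. ∎

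**Proof of Corollary 1.1.** In the variables $(x,Y)$ we have $\Delta\psi_e=-\mu\in\mathcal O(\varpi)$. Lemma A.1 near the corners, and Schauder estimates elsewhere, give $\nabla\psi_e\in\mathcal C$. Hopf's lemma gives $\partial_Y\psi_e>0$ on the whole line $Y=0$.

Both $\psi_e/Y$ and $\partial_Y\psi_e$ lie in $\mathcal O(1)$ and are bounded below near the wall. So the map $(x,Y)\mapsto(x,\psi_e)$ preserves the classes $\mathcal O$, and $Y_x,Y_y\in\mathcal C$. Since $V=0$ and $H$ is a smooth function of $y$, $z_e$ is regular on every time interval.

The data $z_e+\delta z_1$ coincide with $z_e$ in a fixed neighborhood of the wall. They are therefore admissible and converge to $z_e$ as $\delta\to0$. Now apply assertion 3. ∎

**Proof of Proposition 1.1.** Here $\kappa>\frac14$. By (2.5) and the proof of Lemma 2.2,
$$\int\chi\,\ell_y\,dx=-C\rho(t,q_n)\,\beta(t)^{2-2\kappa}y^{-2\kappa}+\mathcal O(y^{\varepsilon-2\kappa}),$$
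with a constant $C>0$. The time derivative of the left side is $\int\chi'M_y\,dx=O(y^{-1/2})$. Multiplying by $y^{2\kappa}$ and letting $y\to0$ shows that $\rho\beta^{2-2\kappa}$ is constant.

Since $|b|^2=(1+Y_x^2)/(\mu Y_y^2)$, the coefficient $B_n$ is a constant multiple of $1/\beta$. Finally, $2-2\kappa=2\omega_n/\pi$. ∎

## Appendix A: Model problems at a corner

In this appendix the classes $\mathcal O$ refer to the half-plane $y>0$ and the fields $\partial_t,x\partial_x,y\partial_y$. Fix $c\in[-\frac12,\frac12]\setminus\{0\}$. Let $\mathbb G$ be the Dirichlet Green operator of $\Delta$. Its kernel is $-\Gamma$, where
$$\Gamma(X,X')=\frac1{4\pi}\log\Big(1+\frac{4yy'}{|X-X'|^2}\Big),\qquad X=(x,y).$$

**Lemma A.1.** *Let $-2<a'<0$ and $a'\le a<1$, $a\ne0$. Suppose that $f\in\mathcal O(r^{a-1}s^{c-1})\cap\mathcal O(r^{a'-1}s^{c-1})$. Then $\mathbb Gf=\gamma(t)y+\eta_1$, with $\gamma=0$ if $a<0$, and*
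$$\eta_1\in\mathcal O(r^{a+1}),\qquad\nabla\eta_1\in\mathcal O(r^as^{c_-}),\qquad\nabla^2\eta_1\in\mathcal O(r^{a-1}s^{c-1}).$$
*Moreover, $\mathbb Gf$ is the only solution of $\Delta\eta=f$ which is $O(r^{a'+1})$ and vanishes on $\{y=0,\ x\ne0\}$.*

*Proof.* By scaling, take $|X|=1$. The kernel has three properties:

- $\Gamma\lesssim y'$ for $|X'|\le\frac12$;
- $\int\Gamma\,dx'=\min(y,y')$;
- $\Gamma=\frac{yy'}{\pi|X'|^2}\big(1+O(|X'|^{-1})\big)$ for $|X'|\ge2$.

If $a<0$, they give $|\mathbb Gf|\lesssim r^{a+1}$. If $a>0$, subtract $yy'/(\pi|X'|^2)$ from $\Gamma$. This produces the term $\gamma y$ and the same bound for $\eta_1$.

Both kernels are homogeneous. So the bound also holds for all derivatives of $\eta_1$ by $\partial_t$ and $r\partial_r$. Now use
$$\partial_\theta^2\eta_1=r^2f-(r\partial_r)^2\eta_1 .$$
It bounds $\partial_\theta^2\eta_1$ by $r^{a+1}s^{c-1}$ and, after one integration, $\partial_\theta\eta_1$ by $r^{a+1}s^{c_-}$. Applying powers of $\sin\theta\cos\theta\,\partial_\theta$ to this identity gives the remaining derivatives by induction. Together with $r\partial_r$, this field generates $x\partial_x$ and $y\partial_y$.

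The difference of two solutions extends to an odd harmonic function in the punctured plane that is $O(r^{a'+1})$. Since $|a'+1|<1$, it vanishes. ∎

From now on, $\frac14<\kappa<\frac12$. For $-2\kappa<\operatorname{Re}\lambda<1+2\kappa$, $\lambda\ne1$, let $h_\lambda$ solve
$$h_\lambda''+\lambda^2h_\lambda=s^{\lambda+2\kappa-2},\qquad h_\lambda(0)=h_\lambda(\pi)=0 .$$
Define
$$
\begin{aligned}
G(\lambda)&=\int_0^\pi s^{2\kappa-\lambda}\big(h_\lambda''+(\lambda-2\kappa)^2h_\lambda\big)\,d\theta\\
&=G_\infty-4\kappa(\lambda-\kappa)\int_0^\pi s^{2\kappa-\lambda}h_\lambda\,d\theta,
\end{aligned}\tag{A.1}
$$
where $G_\infty=\int_0^\pi s^{4\kappa-2}d\theta<\infty$. The function $G$ is holomorphic in this strip, except possibly at $\lambda=1$.

**Lemma A.2.** *If $\varepsilon$ is small enough, $1/G$ is holomorphic and bounded in a neighborhood of $-2\varepsilon\le\operatorname{Re}\lambda\le1+2\varepsilon$, and it vanishes at $\lambda=1$.*

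*Proof.* Write $\xi=\operatorname{Im}\lambda$.

(1) *Large $|\xi|$.* The Green function of $\partial_\theta^2+\lambda^2$ is
$$-\frac{\sin(\lambda\min(\theta,\theta'))\,\sin(\lambda(\pi-\max(\theta,\theta')))}{\lambda\sin\lambda\pi}.$$
For $|\xi|\ge1$ it is bounded by $C\min(|\xi|^{-1},\sin\theta')e^{-|\xi||\theta-\theta'|}$. Insert this in (A.1) and integrate first in $\theta$. Uniformly on closed substrips,
$$|G-G_\infty|\lesssim\int_0^\pi(s+|\xi|^{-1})^{2\kappa-\operatorname{Re}\lambda}\,s^{\operatorname{Re}\lambda+2\kappa-2}\min(|\xi|^{-1},s)\,d\theta\lesssim|\xi|^{-1}.$$

(2) *The line $\lambda=i\xi$.* Put $\delta=2\kappa-i\xi$. We have $h_\lambda=O(s^{2\kappa})$ and $h_\lambda'=O(s^{2\kappa-1})$. Since $4\kappa>1$, we may integrate by parts twice in (A.1). Use
$$(\partial_\theta^2+\delta^2)s^\delta=\delta(\delta-1)s^{\delta-2},\qquad s^{\delta-2}=\overline{h_\lambda''-\xi^2h_\lambda}.$$
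This gives
$$G=\delta(1-\delta)\int_0^\pi\big(|h_\lambda'|^2+\xi^2|h_\lambda|^2\big)\,d\theta .$$
As $\operatorname{Re}\,\delta(1-\delta)=2\kappa(1-2\kappa)+\xi^2$, we get $\operatorname{Re}G>0$.

(3) *The line $\lambda=1+i\xi$, $\xi\ne0$.* Here $s^{\lambda+2\kappa-2}$ and $s^{2\kappa-\lambda}$ are complex conjugates and belong to $L^2(0,\pi)$. Let $b_j$ be the coefficients of the first in the orthonormal sine basis. Then
$$G=\sum_{j\ge1}\frac{j^2-(\lambda-2\kappa)^2}{j^2-\lambda^2}\,|b_j|^2 .$$
With $\varkappa=1-2\kappa\in(0,\frac12)$, the real part of the $j$-th fraction has the sign of
$$(j^2-\varkappa^2+\xi^2)(j^2-1+\xi^2)+4\varkappa\xi^2>0 .$$
So $\operatorname{Re}G>0$ on this line too.

(4) *The point $\lambda=1$.* The first sine mode gives
$$G=\frac{C}{1-\lambda}+O(1),\qquad C=\frac{4\kappa(1-\kappa)}\pi\Big(\int_0^\pi s^{2\kappa}d\theta\Big)^2>0 .$$
Thus $\operatorname{Re}G$ is bounded below near $1$ in the half-plane $\operatorname{Re}\lambda\le1$.

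By the minimum principle with one exceptional boundary point, $\operatorname{Re}G>0$ on $\{0\le\operatorname{Re}\lambda\le1\}\setminus\{1\}$. By (1), a slightly larger strip contains only finitely many zeros of $G$. The lemma follows. ∎

**Proposition A.1.** *Let $a=c-\frac12+\varepsilon\ne0$. Let $\eta(t,x,y)$ and $J(t,y)$ have bounded supports, with*
$$\eta/y,\ \nabla\eta\in\mathcal O(r^{a-\varepsilon}s^{c_-}),\qquad\nabla^2\eta\in\mathcal O(r^{a-\varepsilon-1}s^{c-1}),\qquad J\in\mathcal O(y^{a-\varepsilon-1+2\kappa}).$$
*Suppose that, for small $r$ and for small $y$ respectively,*
$$\Delta\eta=r^{-2\kappa}J+\mathcal O(r^{a-1}s^{c-1}),\qquad\int_{\mathbb R}\partial_y^2(r^{-2\kappa}\eta)\,dx=\gamma(t)y^{-2\kappa}+\mathcal O(y^{a-2\kappa}).$$
*Then $J\in\mathcal O(y^{a-1+2\kappa})$.*

*Proof.* Put $a'=a-2\varepsilon\in(-2,0)$ and $f=\Delta\eta-r^{-2\kappa}J$. By (2.1), $a'+2\kappa\ge c$. Hence $r^{-2\kappa}J$ and $f$ lie in $\mathcal O(r^{a'-1}s^{c-1})$ on the whole half-plane. The function $f$ also lies in $\mathcal O(r^{a-1}s^{c-1})$. By Lemma A.1,
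$$\eta=\mathbb G(r^{-2\kappa}J)+\mathbb Gf .$$
Define
$$\mathcal TJ=\int_{\mathbb R}\Delta\big(r^{-2\kappa}\,\mathbb G(r^{-2\kappa}J)\big)\,dx=\int_{\mathbb R}\Delta(r^{-2\kappa}\eta)\,dx-\int_{\mathbb R}\Delta(r^{-2\kappa}\mathbb Gf)\,dx .$$
The integrals converge by Lemma A.1 and (2.1). In the first integral on the right, $\Delta$ may be replaced by $\partial_y^2$, since $\eta$ has bounded support. The hypothesis and the expansion of $\mathbb Gf$ give, for all $y>0$,
$$\mathcal TJ=\gamma_1(t)y^{-2\kappa}+\mathcal O(y^{a-2\kappa}),\tag{A.2}$$
where we can take $\gamma_1=0$ if $a<0$.

On the line $\operatorname{Re}\lambda=a'+1$ we have $\mathbb G(r^{-2\kappa}y^{\lambda+2\kappa-2})=r^\lambda h_\lambda(\theta)$. Substituting $x=y\cot\theta$ gives
$$\mathcal T(y^{\lambda+2\kappa-2})=G(\lambda)\,y^{\lambda-1-2\kappa}.$$
Set $\tau=\log y$, $\mathsf j=y^{2-2\kappa}J$ and $\mathsf g=y^{1+2\kappa}\mathcal TJ$. The Mellin transform of $\mathsf j$ decreases rapidly on that line, and $\mathsf g$ is obtained from $\mathsf j$ by the multiplier $G$. Therefore
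$$\mathsf j=\mathsf k*(\partial_\tau+1)^2\mathsf g,\qquad \mathsf k(\tau)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=a'+1}\frac{e^{\lambda\tau}\,d\lambda}{(\lambda+1)^2G(\lambda)} .$$

By Lemma A.2 we may move the line, which gives $|\mathsf k(\tau)|\lesssim\min(e^{-2\varepsilon\tau},e^{(1+2\varepsilon)\tau})$. So convolution with $\mathsf k$ preserves $\mathcal O(e^{(a+1)\tau})$. It annihilates $e^\tau$, because $1/G$ vanishes at $1$. By (A.2), $\mathsf g=\gamma_1e^\tau+\mathcal O(e^{(a+1)\tau})$. Hence $\mathsf j\in\mathcal O(y^{a+1})$. ∎

All estimates in Lemma A.1 and Proposition A.1 are linear, hold at each fixed time, and lose a fixed number of derivatives.

## Appendix B: Auxiliary results

**Lemma B.1.** *The function $\mu(x,y)$ is smooth and positive on $\{y\ge0\}$ away from the points $(x_n,0)$. Near such a point, $\mu=r^{-2\kappa}\mu_n$, where $\mu_n$ is continuous and positive and $|\partial^\alpha\mu_n|\le C_\alpha r^{1-\kappa-|\alpha|}$ for $|\alpha|\ge1$.*

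*Proof.* Smoothness along the open sides is the Kellogg–Warschawski theorem. By [15, Theorem 3.9], $(x+iy)^\kappa\Phi'(x+iy)$ is continuous and nonzero up to the corner. Let $L$ be its logarithm, so that $\mu_n=e^{2\operatorname{Re}L}$.

On each side, $\operatorname{Im}L$ equals the tangent angle up to a constant. This is a smooth function of arclength, and arclength has derivative $|x|^{-\kappa}e^{\operatorname{Re}L}$. So $\operatorname{Im}L\in C^{1-\kappa}$ on the boundary, and $L\in C^{1-\kappa}$ by Privalov's theorem.

Rescale a half-annulus of radius $\varrho$ to unit size. If $(L-L(0))/\varrho^{1-\kappa}$ is bounded there in $C^{k,1/2}$, the same formula bounds its imaginary part in $C^{k+1,1/2}$ on the boundary. Schauder estimates and induction on $k$ finish the proof. ∎

The space $\mathcal X$ has smoothing operators. Choose a Schwartz function $j$ on $\mathbb R^3$ with integral one and vanishing higher moments, supported in $\{h_0,h_2\ge0\}$ and even in $h_1$. With an even cutoff $\chi$, put
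$$\mathcal S_\Lambda w=\int\Lambda^3j(\Lambda h)\,\chi(h)\,e^{-h\cdot Z}w\,dh .$$
The flows commute, act boundedly for $\|\cdot\|_0$, and preserve flatness and the boundary condition. Integration by parts and Taylor's formula in $h$ give, for $\Lambda\ge1$,
$$\|\mathcal S_\Lambda w\|_{k+i}\lesssim\Lambda^i\|w\|_k,\qquad\|w-\mathcal S_\Lambda w\|_k\lesssim\Lambda^{-i}\|w\|_{k+i}.$$
These imply $\|w\|_k^2\lesssim\|w\|_0\|w\|_{2k}$, with constants independent of the time interval.

The last lemma is Moser's scheme [14], in a form close to [16]. We include the proof because we use only one norm on the target space.

**Lemma B.2.** *Let $\Psi$ be a $C^2$ map from $\{w\in\mathcal X:\|w\|_l<\delta\}$ to a normed space, with*
$$|\Psi'(w)\tilde w|\le C\|\tilde w\|_l,\qquad|\Psi''(w)(\tilde w,\tilde w)|\le C\|\tilde w\|_l^2 .$$
*Suppose that for each such $w$, the equation $\Psi'(w)\tilde w=-\Psi(w)$ has a solution with*
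$$\|\tilde w\|_0\le C|\Psi(w)|,\qquad\|\tilde w\|_k\le C_k(1+\|w\|_{k+l})\quad\text{for all }k .$$
*If $|\Psi(0)|$ is small in terms of these constants, then $\Psi$ has a zero $w$ with $\|w\|_k\le C_k'|\Psi(0)|^{1/5}$ for all $k$.*

*Proof.* Assume $\Psi(0)\ne0$. Set $\Lambda_0=|\Psi(0)|^{-1/(5l)}$ and $\Lambda_{i+1}=\Lambda_i^{3/2}$. Starting from $w_0=0$, define
$$w_{i+1}=w_i+\mathcal S_{\Lambda_i}\tilde w_i,\qquad \Psi'(w_i)\tilde w_i=-\Psi(w_i).$$
The numbers $1+\|w_i\|_{k+l}$ grow by a factor at most $C_k\Lambda_i^l$ at each step. Since $\prod_{i'<i}\Lambda_{i'}\le\Lambda_i^2$, we get $\|\tilde w_i\|_k\lesssim_k\Lambda_i^{3l}$ for every $k$.

Suppose $|\Psi(w_i)|\le\Lambda_i^{-5l}$. Then $\|w_{i+1}-w_i\|_l\lesssim\Lambda_i^{-4l}$, so the iterates stay in the ball if $\Lambda_0$ is large. Taylor's formula, with $k=12l$, gives
$$|\Psi(w_{i+1})|\lesssim\|(1-\mathcal S_{\Lambda_i})\tilde w_i\|_l+\|\mathcal S_{\Lambda_i}\tilde w_i\|_l^2\lesssim\Lambda_i^{-8l}.$$
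This is at most $\Lambda_{i+1}^{-5l}$ for large $\Lambda_0$, which closes the induction. Finally,
$$\|\tilde w_i\|_k\lesssim\|\tilde w_i\|_0^{1/2}\|\tilde w_i\|_{2k}^{1/2}\lesssim\Lambda_i^{-l}.$$
So $w_i$ converges in every norm to a zero of $\Psi$ with the stated bound. ∎
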